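# Non-big Ulrich bundles on varieties of arbitrary Picard number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E$ be an Ulrich bundle of rank $r$ on a smooth projective $n$-fold. Lopez, Muñoz and Sierra described the case $\nu(\mathcal E)\le \frac n2+r-1$. We replace this bound by $\nu(\mathcal E)\le n+r-4$ and give a necessary and sufficient description, valid for all $0$-regular bundles. We also determine the general fibre structure of every non-big $0$-regular bundle of rank at least $2n-4$. No assumption is made on the Picard number.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a smooth irreducible complex projective variety of dimension $n$, and let $\mathcal E$ be a vector bundle of rank $r$ on $X$. The bundle is *Ulrich* if $H^i(\mathcal E(-j))=0$ for all $i$ and $1\le j\le n$. It is *$0$-regular* if $H^i(\mathcal E(-i))=0$ for $i>0$. Ulrich bundles are $0$-regular, and $0$-regular bundles are globally generated.

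For globally generated $\mathcal E$, let $\varphi$ be the morphism defined by $\mathcal O_{\mathbb P(\mathcal E)}(1)$. The numerical dimension $\nu(\mathcal E)$ is the dimension of its image. We call
$$k=n+r-1-\nu(\mathcal E)$$
the *defect* of $\mathcal E$. Thus $\mathcal E$ is non-big exactly when $k\ge1$.

### Previous results

Lopez and Sierra [LS, Thm. 2] showed that, for an Ulrich bundle, the fibres of $\varphi$ are linear spaces in $X$. Lopez, Muñoz and Sierra [LMS1, Thm. 1] classified the non-big Ulrich bundles on smooth quadrics. In dimension at least $3$ these are the following sums of spinor bundles.

| $Q_3$ | $Q_4$ | $Q_5$ | $Q_6$ | $Q_{10}$ |
|---|---|---|---|---|
| $\mathcal S$ | $\mathcal S',\ \mathcal S'',\ \mathcal S'\oplus\mathcal S''$ | $\mathcal S$ | $\mathcal S',\ \mathcal S'',\ \mathcal S'^{\oplus2},\ \mathcal S''^{\oplus2}$ | $\mathcal S',\ \mathcal S''$ |

Lopez and Takahashi [LT] recently proved that linear spaces and these quadrics are the only varieties of Picard number one carrying a non-big Ulrich bundle.

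For arbitrary Picard number there are classifications in dimension at most $4$ [LM, LMS2], and under the conditions $c_1(\mathcal E)^4=0$ or $c_2(\mathcal E)^2=0$ [BLV]. In terms of $\nu(\mathcal E)$, the best general result I know is [LMS1, Thm. 2]: if $k\ge n/2$, then $X$ is a linear projective bundle or one of $Q_2,Q_4,Q_6$. That theorem identifies $\mathcal E$ on the fibres for the two smallest values of $\nu(\mathcal E)$. The bound $n/2$ comes from Sato's classification of varieties covered by large linear spaces [Sa].

### New results

Call $(X,\mathcal E)$ a *Steiner scroll of type $(f,c)$* if there is a surjective morphism $p:X\to B$ onto a normal projective variety such that:

- every fibre $F$, with its reduced structure, is a linear subspace of $\mathbb P^N$;
- the general fibre has dimension $f$;
- on every fibre there is an exact sequence
$$0\to\mathcal O_F(-1)^{\oplus c}\to\mathcal O_F^{\oplus(r+c)}\to\mathcal E|_F\to0.$$

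We allow $c=0$, and the base of any fibration may be a point.

**Theorem A.** *Let $\mathcal E$ be $0$-regular, for instance Ulrich. Then $\nu(\mathcal E)\le n+r-4$ if and only if one of the following holds.*

1. *$(X,\mathcal E)$ is a Steiner scroll of type $(f,c)$ with $f-c\ge3$. In this case $k=f-c$.*
2. *There is a smooth morphism $X\to B$ all of whose fibres $F$ are six-dimensional quadrics in $\mathbb P^N$. Each $\mathcal E|_F$ is a spinor bundle, or the quotient of one by a nowhere vanishing section. In this case $k=3$.*

So the hypothesis $k\ge n/2$ becomes $k\ge3$, in every dimension, and $\mathcal E$ is described on all fibres. Ulrich bundles realize every type $(f,c)$ in (1) and both alternatives in (2). The list is no longer complete for $k=2$ (see §8).

The second theorem applies to every positive defect. It extends the classification on quadrics to fibrations.

**Theorem B.** *Let $\mathcal E$ be $0$-regular and non-big, and let $c$ be its degree on a line in a fibre of $\varphi$. Suppose that $r\ge2c$, or that $r\ge2(n-k-1)$; the latter holds whenever $r\ge2n-4$. Then a dense open subset of $X$ has a smooth proper fibration whose fibres $F$ are of one of the following kinds.*

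1. *$F$ is a linear space of dimension $c+k$. If $k\ge2$, then $(X,\mathcal E)$ is a Steiner scroll of type $(c+k,c)$.*
2. *$F$ is a smooth quadric of dimension $c+k+1\in\{3,4,5,6,10\}$, we have $r=2c$, and $\mathcal E|_F$ is in the table above.*

*In particular only (1) occurs when $r>2n-4$.*

The last bound is sharp, since the spinor bundles on $Q_{10}$ have rank $16$. The case $k\le2$, $r<2c$ is not treated here. For Ulrich bundles in Picard number one it is settled by [LT], which we do not use.

The main new tool is Lemma 2. It shows that the scroll swept out by the fibres of $\varphi$ over a line lies on a hypersurface of its linear span, and that this hypersurface is contained in $X$. The Lefschetz theorem for this hypersurface replaces any assumption on the cohomology of $X$.

## 2. Linear syzygies

From now on $\mathcal E$ is $0$-regular. We regard $\mathbb P^N$ as the space of lines in a vector space $V$, and write $\hat Z\subset V$ for the cone over $Z\subset\mathbb P^N$. A nonzero vector and the point it defines are denoted by the same letter.

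By [La, Prop. 1.8.8] there is an exact sequence on $\mathbb P^N$
$$M_2^*\otimes\mathcal O(-2)\to M_1^*\otimes\mathcal O(-1)\to M_0^*\otimes\mathcal O\to\mathcal E\to0,\qquad M_0^*=H^0(\mathcal E).$$
As in [G, ES], we write the transposed maps as multiplications $V\times M_i\to M_{i+1}$. They have three properties.

- **(a)** $x(x'y)=-x'(xy)$ for $x,x'\in V$ and $y\in M_0$.
- **(b)** For $x\neq 0$, the kernel of $x:M_0\to M_1$ is $\mathcal E_x^*$ if $x\in X$, and is zero otherwise.
- **(c)** If $x\notin\hat X$, then $M_0\xrightarrow{x}M_1\xrightarrow{x}M_2$ is exact.

By (b), $P:=\mathbb P(\mathcal E)$ is the variety of pairs of points $(x,y)$ with $xy=0$. Let $\pi:P\to X$ and $\varphi:P\to Y$ be the two projections onto their images, and let $h$ and $\xi$ be the respective hyperplane classes. We identify the fibres with the linear spaces
$$P_x=\{y:xy=0\}\subset Y,\qquad \Pi_y=\{x:xy=0\}\subset X.$$

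Assume $k\ge1$, and let $Y^\circ$ be the open set where $\dim\Pi_y=k$. Over $Y^\circ$ the spaces $\hat\Pi_y$ form a vector bundle $\mathcal U$, and $P^\circ=\varphi^{-1}(Y^\circ)$ is the bundle of lines in $\mathcal U$. In particular $Y^\circ$ is smooth.

Every $\Pi_y$ contains a limit of general fibres. Hence, for $j\le k$, all $j$-planes in fibres of $\varphi$ have the same homology class in $P$. Let $L$ be a line in a fibre and put $c=\deg\mathcal E|_L$. Since $K_P=-r\xi+\pi^*(K_X+\det\mathcal E)$, adjunction on a general fibre gives, as in [LT],
$$-K_X\cdot L=c+k+1.\tag{1}$$
This formula uses only that the fibres are linear and of positive dimension.

**Lemma 1.** *$P\setminus P^\circ$ has codimension at least $2$.*

*Proof.* Suppose it contains a prime divisor $E$. Since $E$ misses a general fibre, it has degree zero on all contracted curves. So $E$ is a union of fibres of dimension greater than $k$, and $d=\dim\varphi(E)\le\dim Y-2$.

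Cut $P$ by $d$ general members of $|\xi|$, and then by general very ample divisors, to obtain a smooth surface. On this surface $\xi^2>0$, while $E$ cuts a nonzero contracted curve. Thus $\xi\cdot E=E^2=0$, contradicting the Hodge index theorem. ∎

**Lemma 2.** *Let $\Lambda\not\subset X$ be a linear space, and let $0\neq y\in M_0$ satisfy $x(x'y)=0$ for all $x,x'\in\hat\Lambda$. Then every point of $\Lambda\cap\Pi_y$ lies on a hypersurface of $\Lambda$ contained in $X$.*

*Proof.* Put $A=\hat\Lambda y\subset M_1$. For $x\in\hat\Lambda\setminus\hat X$, properties (b) and (c) give a unique linear map $\sigma_x:A\to M_0$ with $x\,\sigma_x(a)=a$. It depends regularly on $x$, and by uniqueness
$$\sigma_x(xy)=y.$$
If $x_0\in\Lambda$ lies on no codimension one component of $X\cap\Lambda$, then $\sigma$ extends regularly to $x_0$. The displayed identity then forces $x_0y\ne0$. ∎

Let $\ell\subset Y$ be any line. The kernel $\mathcal U_\ell$ of $V\otimes\mathcal O_\ell\to M_1\otimes\mathcal O_\ell(1)$ is a subbundle, whose fibre at a general $y\in\ell$ is $\hat\Pi_y$. Let $s+1\ge k+1$ be its rank and $-m$ its degree. Its fibres sweep out a variety $\Sigma_\ell\subset X$, with linear span $\Lambda_\ell$.

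**Lemma 3.** *We have $\dim\Lambda_\ell=s+m$, so $\Sigma_\ell$ is a rational normal scroll, possibly a cone or a linear space. If $\Lambda_\ell\not\subset X$, there is an irreducible hypersurface $D\subset\Lambda_\ell$ of degree at least $2$ with $\Sigma_\ell\subset D\subset X$.*

*Proof.* The quotient $(V\otimes\mathcal O_\ell)/\mathcal U_\ell$ is globally generated and embeds in $M_1\otimes\mathcal O_\ell(1)$. It is therefore $\mathcal O(1)^{m}\oplus\mathcal O^{N-s-m}$. So exactly $N-s-m$ independent linear forms vanish on $\Sigma_\ell$.

Take general $y_1,y_2\in\ell$, and take $x_i\in\hat\Pi_{y_i}$. By (a), the operator $x_1x_2$ kills both $y_1$ and $y_2$, hence every $y\in\ell$. By density and bilinearity, $x(x'y)=0$ for all $x,x'\in\hat\Lambda_\ell$ and $y\in\ell$. Lemma 2 gives $D$. It is not a hyperplane, because $\Sigma_\ell$ spans $\Lambda_\ell$. ∎

The next lemma is a restriction argument in the spirit of [EGHP]. A similar vanishing for planes contained in $X$ appears in [LT].

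**Lemma 4.** *Let $\Lambda\not\subset X$ be a linear space of dimension at least $2$. Let $D\subset X$ be a reduced hypersurface of $\Lambda$ of degree $\delta$, and let $C$ be a general plane section of $D$. Then $H^1(\mathcal E|_C(-1))=0$, and*
$$h^0(\mathcal E|_C(-1))=\deg\mathcal E|_C-r\binom\delta2\ge0.$$
*If equality holds, there is an exact sequence $0\to\mathcal O_\Lambda(-1)^{r\delta}\to\mathcal O_\Lambda^{r\delta}\to\mathcal E|_D\to0$. In particular $\mathcal E|_D$ is then Ulrich.*

*Proof.* Let $W$ be the image of $H^0(\mathcal E)$ in $H^0(\mathcal E|_D)$. The kernel $K$ of $W\otimes\mathcal O_\Lambda\to\mathcal E|_D$ is locally free. The linear presentation of $\mathcal E$ shows that $K(1)$ is generated by global sections away from $X$.

First apply this to $C$ in its plane. There $K^*(-1)$ embeds in a trivial bundle, so
$$H^1(\mathcal E|_C(-1))=H^2(K(-1))=H^0(K^*(-2))^*=0.$$
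Riemann–Roch gives the formula.

In the case of equality, the restriction sequences show that $\mathcal E(-1)$ has no sections on $D$ or on its general linear sections of positive dimension. Restricting to $\delta$ collinear points gives $\dim W\le r\delta$. Hence $c_1(K(1))=\dim W-r\delta\le0$. Since $K(1)$ is generically globally generated, it is trivial and $\dim W=r\delta$. ∎

We use two topological facts about a possibly singular hypersurface $D\subset\mathbb P^\lambda$.

- **(T1)** $H^i(\mathbb P^\lambda,\mathbb Q)\cong H^i(D,\mathbb Q)$ for $i\le\lambda-2$. This is the Lefschetz theorem [La, Thm. 3.1.17].
- **(T2)** If $D$ is a quadric of rank $\rho$ and $0\le j\le\lambda-1$, then $b_{2j}(D)=1$ unless $\rho=2(\lambda-j)$.

To see (T2), note that the complement of the vertex is a vector bundle of rank $\lambda-\rho+1$ over a smooth quadric of dimension $\rho-2$, and count affine cells.

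## 3. A Chern character identity

Assume $k\ge2$. On a plane in a fibre of $\varphi$, write $c_2(\mathcal E)=eh^2$. Put
$$\theta=\binom{c+1}2-e,\qquad\text{so that}\qquad \operatorname{ch}_2(\mathcal E)=\Big(\theta-\frac c2\Big)h^2\ \text{ on this plane.}$$
If $r=1$, then $c=\theta=0$.

Suppose $r\ge2$, and fix a general line $\ell\subset P_x$ for a general $x\in X$. By Lemma 1, $\ell\subset Y^\circ$. Write
$$\mathcal U|_\ell=\bigoplus_{i=0}^k\mathcal O(-m_i),\qquad m_i\ge0,\qquad m=\sum m_i.$$
We use the notation $\Sigma,\Lambda,D$ of Lemma 3. The scroll $\Sigma$ is a cone whose vertex $\bigcap_{y\in\ell}\Pi_y$ contains $x$. If the vertex has dimension $v$, then exactly $v+1$ of the $m_i$ vanish. Thus
$$m\ge k-v.\tag{2}$$

Let $\tilde\Sigma=\varphi^{-1}(\ell)$. Its cohomology ring is
$$H^*(\tilde\Sigma,\mathbb Q)=\mathbb Q[h,\xi]/(\xi^2,\ h^{k+1}-mh^k\xi).$$
For $1\le j\le k$, the classes $h^j$ and $h^{j-1}\xi$ form a basis of $H^{2j}$. For such $j$, consider the condition

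$(*_j)$ the image of $H^{2j}(X,\mathbb Q)$ in $H^{2j}(\tilde\Sigma,\mathbb Q)$ is $\mathbb Qh^j$.

**Lemma 5.** *Condition $(*_j)$ holds if $j\le v+1$, if $\Lambda\subset X$, or if $b_{2j}(D)=1$. In particular it holds for $j=1$, and whenever $k+m\ge2j+2$.*

*Proof.* If $j\le v+1$, choose a $\mathbb P^{j-1}$ in the vertex. The cycle $\mathbb P^{j-1}\times\ell\subset\tilde\Sigma$ is contracted by $\pi$, and it reads off the coefficient of $h^{j-1}\xi$. In the other two cases, $\tilde\Sigma\to X$ factors through $\Lambda$ or through $D$. The last assertion follows from (T1). ∎

The relative Euler sequences of the two projective bundle structures on $P^\circ$ give
$$[T_X]+[\mathcal E^*(\xi)]=[T_{Y^\circ}]+[\mathcal U(h)].$$
Restrict this to $\tilde\Sigma$. There $\operatorname{ch}(\mathcal U)=k+1-m\xi$, and $\operatorname{ch}_j(T_{Y^\circ})=0$ for $j\ge2$. Comparing Chern characters in degrees two and three gives
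$$\operatorname{ch}_2(T_X)+\operatorname{ch}_2(\mathcal E)=\frac{k+1}2h^2+(c-m)h\xi,\tag{3}$$
$$\operatorname{ch}_3(T_X)-\operatorname{ch}_3(\mathcal E)=\frac{k+1}6h^3-\Big(\theta+\frac{m-c}2\Big)h^2\xi.\tag{4}$$

**Proposition 6.** *Suppose $k\ge3$ and $r\ge2$. Then $(*_2)$ holds and $m=c$. If moreover $\theta\ne0$, then $r\ge3$, $v\le1$, $\Lambda\not\subset X$, $b_6(D)>1$, and*
$$(k,c)\in\{(3,2),(3,3),(3,4),(4,3)\}.$$

*Proof.* By (2), either $v\ge1$ or $k+m\ge6$. So $(*_2)$ holds, and (3) gives $m=c$.

If $\theta\ne0$, then (4) shows that $(*_3)$ fails. Lemma 5 gives $v\le1$, $\Lambda\not\subset X$, $b_6(D)>1$ and $k+c\le7$. Since $c\ge k-1$ by (2), the list follows.

Finally, if $r=2$, the tautological quotient gives $c_2(\mathcal E)=(ch-\xi)\xi=c\,h\xi$ on $\tilde\Sigma$. This contradicts $(*_2)$. ∎

## 4. Steiner scrolls

**Proposition 7.** *Suppose $k\ge2$. Then $\theta\ge0$. If $\theta=0$, and either $r=1$ or $(*_2)$ holds, then $(X,\mathcal E)$ is a Steiner scroll of type $(c+k,c)$.*

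*Proof.* Let $\mathcal K$ be the image of $M_0\otimes\mathcal O_X\to M_1\otimes\mathcal O_X(1)$. It is a globally generated subbundle, and the kernel of the map is $\mathcal E^*$.

*Step 1: the restriction to $\Pi_y$.* On a plane in any $\Pi_y$ we have $c_1(\mathcal K)=c$ and $c_2(\mathcal K)=\binom c2+\theta$. Global generation gives $H^2(\mathcal K(-1))=0$. By Riemann–Roch,
$$h^0(\mathcal K(-1))\ge\chi(\mathcal K(-1))=c-\theta.$$
Sections of $\mathcal K(-1)\subset M_1\otimes\mathcal O$ are constant vectors, so they span a trivial direct summand. As $\mathcal K$ is globally generated of degree $c$, this gives $h^0(\mathcal K(-1))\le c$. Thus $\theta\ge0$.

Suppose now that $\theta=0$. Then $\mathcal K$ is the sum of $\mathcal O(1)^c$ and a trivial bundle on the plane. A bundle on projective space splits if it splits on a plane (Horrocks, [OSS, I.2.3.2]), so the same holds on $\Pi_y$.

Put $A_y=H^0(\mathcal K|_{\Pi_y}(-1))\subset M_1$. Let $W_y\subset M_0$ be the kernel of the map to the trivial quotient $\mathcal K|_{\Pi_y}/(A_y\otimes\mathcal O(1))$. Then $\dim A_y=c$ and $\dim W_y=r+c$, and multiplication gives an exact sequence on $\Pi_y$:
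$$0\to\mathcal E^*\to W_y\otimes\mathcal O\to A_y\otimes\mathcal O(1)\to0.\tag{5}$$

*Step 2: a morphism on $P$.* The pair $(W_y,A_y)$ is obtained in the same way from the restriction of $\mathcal K$ to any line in $\Pi_y$. These restrictions have constant splitting type. So the pair defines a morphism from the reduced projective scheme $\{(x,y,L):x\in L\subset\Pi_y\}$ to a product $\mathbb G$ of two Grassmannians.

The image of this scheme in $P\times\mathbb G$ maps bijectively onto the smooth variety $P$. By Zariski's main theorem it is the graph of a morphism $P\to\mathbb G$, which is constant on the fibres of $\varphi$.

*Step 3: descent to $X$.* There is nothing to prove if $r=1$. Otherwise, let $w$ and $a$ be the degrees on $\ell$ of the bundles with fibres $W_y$ and $A_y$. By (5), on $\tilde\Sigma$ we have
$$c_1(\mathcal E)=ch+(a-w)\xi,\qquad \operatorname{ch}_2(\mathcal E)=-\frac c2h^2-a\,h\xi.$$
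Conditions $(*_1)$ and $(*_2)$ give $a=w=0$. So $P\to\mathbb G$ contracts a line in a fibre of $\pi$, and hence contracts all fibres of $\pi$. It descends to a morphism $\psi:X\to\mathbb G$.

*Step 4: the fibres.* For $(W,A)\in\psi(X)$, consider the linear space
$$F=\{x\in\mathbb P^N:xW\subset A\}.$$
It contains $\psi^{-1}(W,A)$. Since $\dim W>\dim A$, property (b) gives $F\subset X$. Moreover $F$ contains some $\Pi_y$, which $\psi$ contracts, so $\psi$ is constant on $F$. Thus $F=\psi^{-1}(W,A)$, and (5) is exact on all of $F$.

Let $p$ be the connected part of the Stein factorization of $\psi$. By (1), its general fibre has dimension $c+k$. ∎

## 5. Fibrations in six-dimensional quadrics

Write $s_j(\mathcal E)$ for the degree $j$ part of $1/c(\mathcal E^*)$. For a globally generated bundle on $\mathbb P^d$, the numbers $c_j$ and $s_j$ are nonnegative, and $s_d=0$ exactly when the bundle is non-big.

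**Proposition 8.** *If $(k,c)=(3,2)$ and $\theta\ne0$, then case (2) of Theorem A holds.*

*Proof.* By Proposition 6 and (2), we have $r\ge3$, $v=1$ and $(m_i)=(0,0,1,1)$. By semicontinuity,
$$\dim(\Pi_y\cap\Pi_{y'})\ge1\qquad\text{for all }x\in X\text{ and }y,y'\in P_x.\tag{6}$$

*Step 1: all fibres of $\varphi$ have dimension three.* By (6), $\mathcal E$ is non-big on a general fibre. So on that fibre $0=s_3=8-4e+c_3$. Since $e=3-\theta\le2$ and $c_3\ge0$, we get $e=2$ and $c_3=0$. On a $\mathbb P^4$ contained in a fibre we would then have $s_4=-4-c_4<0$, which is impossible. Thus $Y=Y^\circ$.

*Step 2: the normal bundle.* For any $\Pi=\Pi_y$, put $\mathcal N=N_{\Pi/X}$. There is an exact sequence
$$0\to T_{P/X}|_\Pi\to T_yY\otimes\mathcal O_\Pi\to\mathcal N\to0.\tag{7}$$
Hence $\mathcal N$ is globally generated and $c(\mathcal N)=1+2h+2h^2$. We claim that
$$\mathcal N\cong\Omega_\Pi(2)\oplus\mathcal O^{n-6}.\tag{8}$$

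The argument is classical; compare [SU]. Since $c_3(\mathcal N)=0$, the quotient of $\mathcal N$ by $n-5$ general sections is a rank two bundle $G$. A general section of $G$ vanishes on a smooth curve of degree two with canonical bundle $\mathcal O(-2)$, that is, on two skew lines. So $G(-1)$ is a null correlation bundle, and $\operatorname{Ext}^1(G,\mathcal O)=\mathbb C$, with nonsplit extension $\Omega_\Pi(2)$ [OSS].

Therefore either (8) holds or $G$ is a summand of $\mathcal N$. But $G$ contains $\mathcal O(2)$ on a line meeting both skew lines, whereas $\mathcal N\subset(V/\hat\Pi)\otimes\mathcal O(1)$. This proves (8).

The fibre of $\Omega_\Pi(1)$ at $x$ is $x^\perp\subset\hat\Pi^*$. The inclusion $\Omega_\Pi(1)\subset(V/\hat\Pi)\otimes\mathcal O$ is induced by a linear map $\hat\Pi^*\to V/\hat\Pi$. This map is injective on every $x^\perp$, hence injective.

Let $V_{x,y}\subset V_y\subset V$ be the preimages of $x^\perp\subset\hat\Pi^*$. They have dimensions $7$ and $8$. They vary algebraically with $(x,y)\in P$, because $\Omega_\Pi(2)$ is the kernel of $\mathcal N\to H^0(\mathcal N^*)^*\otimes\mathcal O$.

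*Step 3: $V_{x,y}$ and $V_y$ depend only on $x$.* First take $(x,y)$ general. Let
$$R\subset H^0(\mathcal N)\subset\operatorname{Hom}(\hat\Pi,V/\hat\Pi)$$
be the image of $T_yY$, and let $R_x\subset R$ consist of the sections vanishing at $x$. By (7), $R_x$ is the image of $T_yP_x$. It is also a fibre of the kernel of $R\otimes\mathcal O\to\mathcal N$. This kernel has $c_2\ne0$, so $\dim R_x\ge2$.

By (8), we have $R_x\subset\bigwedge^2x^\perp\subset\bigwedge^2\hat\Pi^*=H^0(\Omega_\Pi(2))$. Since $\dim x^\perp=3$, the images of the maps in $R_x$ span $x^\perp$.

If $u\in R_x$ is the derivative of $\Pi_y$ along a general line $\ell\subset P_x$ through $y$, then its image is $\hat\Lambda_\ell/\hat\Pi$, because all $m_i\le1$. Consequently
$$V_{x,y}=\sum_{y'\in P_x}\hat\Pi_{y'}.$$
By continuity, $V_{x,y}$ is independent of $y\in P_x$ for every $x$. Denote it by $V'_x$.

For distinct $x,x'\in\Pi_y$ we have $V_y=V'_x+V'_{x'}$. So (6) shows that $V_y$ is also independent of $y\in P_x$. We obtain a morphism
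$$\psi:X\to\operatorname{Gr}(8,V)$$
which contracts every $\Pi_y$. Its fibre over $V_y$ lies in the corresponding linear space $\mathbb P^7_y$.

*Step 4: the fibration.* Let $Q\supset\Pi$ be a connected component of a general fibre of $\psi$. It is smooth with trivial normal bundle. Since $\operatorname{Hom}(\Omega_\Pi(2),\mathcal O)=0$, we have $\Omega_\Pi(2)\subset N_{\Pi/Q}$, so $\dim Q\ge6$. Also $-K_Q\cdot L=6$ by (1). Hence $Q$ is a quadric in $\mathbb P^7_y$.

Let $B$ be the reduced closure of this family in the Hilbert scheme of $X$. Taking limits, every member of $B$ is a quadric $\{q=0\}$ in some $\mathbb P^7_y$, contains $\Pi=\Pi_y$, and is contracted by $\psi$.

We show that every member is smooth. Since $H^0(\mathcal N(-1))=0$, the affine tangent space to $X$ at a general $x\in\Pi$ meets $V_y$ exactly in $V_{x,y}$. In particular $\mathbb P^7_y\not\subset X$. It also follows that the polar map of $q$,
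$$\hat\Pi\to(V_y/\hat\Pi)^*\cong\hat\Pi,$$
sends a general vector to a nonzero multiple of itself. So it is a nonzero scalar, and $q$ is nondegenerate.

Two distinct members cannot meet. Otherwise they lie in the same $\mathbb P^7_y$, and Lemma 4 applied to their union gives $8\ge6r$. The universal family over $B$ is therefore integral and maps bijectively onto $X$. By Zariski's main theorem it is isomorphic to $X$. This gives a smooth morphism $X\to B$, which contracts every $\Pi_y$.

*Step 5: the bundle.* Let $Q$ be any fibre. The spaces $\Pi_y$, for $x\in Q$ and $y\in P_x$, lie in one of the two families $Q'$ of $3$-planes in $Q$.

By the construction of spinor bundles [O, §1], the incidence variety in $Q\times Q'$ is $\mathbb P(\mathcal S)$ for a spinor bundle $\mathcal S$ of rank $4$ with $c_1=2$. Its tautological line bundle is $\mathcal O_{Q'}(1)$, whose square is the Plücker bundle.

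We thus have a $Q$-morphism $\mathbb P(\mathcal E|_Q)\to\mathbb P(\mathcal S)$. The pullback of $\mathcal O_{Q'}(1)$ has degree $0$ on lines in fibres of $\varphi$, and degree $m/2=1$ on lines in fibres of $\pi$. It is therefore $\xi$, so the morphism comes from a surjection $\mathcal S\to\mathcal E|_Q$. Since $r\ge3$ and the first Chern classes agree, the kernel is $0$ or $\mathcal O_Q$. ∎

## 6. Proof of Theorem A

**Proposition 9.** *If $k\ge3$ and $c\ge3$, then $\theta=0$.*

*Proof.* Suppose $\theta\ne0$. By Proposition 6, $(k,c)$ is $(3,3)$, $(3,4)$ or $(4,3)$. Moreover $r\ge3$, $b_6(D)>1$, and $\lambda=\dim\Lambda=k+c$ is $6$ or $7$. By (T1), $c_1(\mathcal E)=ch$ and $c_2(\mathcal E)=eh^2$ on $D$.

*Step 1: $D$ is a cubic.* Suppose $D$ is a quadric. By (T2), its rank is $2\lambda-6$.

- If $\lambda=7$, then $D$ is smooth. This is impossible, because its tangent space at a vertex of $\Sigma$ contains the span $\Lambda$.
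- If $\lambda=6$, then $D$ has rank $6$. But $\Sigma$ is a cubic scroll, whose ideal is generated by the $2\times2$ minors of a $2\times3$ matrix. Every linear combination of these minors has rank at most $4$.

So $\delta=\deg D\ge3$. Lemma 4 gives $2c\ge r(\delta-1)$. Hence $\delta=3$ and $3\le r\le c\le4$.

*Step 2: numerical possibilities.* Let $T$ be a general surface section of $D$, and let $C\subset T$ be a general plane section. Both are integral. Riemann–Roch for the cubic surface $T$, valid also when it is singular [F, Cor. 18.3.1], gives
$$\chi(\mathcal E|_T(-1))=3(\theta-c)+r.\tag{9}$$

If $r=c$, then equality holds in Lemma 4. So (9) vanishes and $3\theta=2r$. This forces $r=c=3$, $\theta=2$ and $e=4$.

Otherwise $r=3$, $c=4$ and $k=3$. Lemma 4 gives $h^0(\mathcal E|_C(-1))=3$. It also gives $H^1(\mathcal E|_C(t))=0$ for $t\ge-1$, whence $H^2(\mathcal E|_T(-1))=0$.

Recall Hopf's lemma: a bilinear map $\mathbb C^a\times\mathbb C^b\to\mathbb C^d$ without zero divisors, with $a,b\ge1$, has $d\ge a+b-1$. Applying it to multiplication by linear forms on $C$ gives $h^0(\mathcal E|_C(-2))\le1$ and $h^0(\mathcal E|_C(-3))=0$. Since $\theta=10-e$, formula (9) yields
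$$3(7-e)\le h^0(\mathcal E|_T(-1))\le\sum_{t\ge1}h^0(\mathcal E|_C(-t))\le4.$$
Thus $e\ge6$.

On a general fibre $\Pi=\mathbb P^3$, the bundle $\mathcal E$ has a trivial quotient, so $c_3=0$ and $s_3=64-8e$. If $\mathcal E|_\Pi$ were non-big, formula (1) for the pair $(\Pi,\mathcal E|_\Pi)$ would give $4\ge c+2$. Hence $s_3>0$ and $e\le7$.

We are left with
$$r=3,\qquad (c,e)\in\{(3,4),(4,6),(4,7)\}.$$

*Step 3: exclusion.* Let $\mathcal G$ be the rank two kernel of the tautological quotient $\mathcal E\to\mathcal O(\xi)$ on $\tilde\Sigma$. For $y\in\ell$, the trivial quotient of the globally generated bundle $\mathcal E|_{\Pi_y}$ splits off. So $\mathcal G|_{\Pi_y}$ is globally generated.

On a $\mathbb P^3\subset\Pi_y$, a general section of $\mathcal G$ vanishes on a smooth curve $Z$ of degree $e$, with $\omega_Z=\mathcal O_Z(c-4)$. Since $\mathcal I_Z(c)$ is globally generated, a line not contained in $Z$ meets $Z$ in length at most $c$.

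If $(c,e)=(3,4)$, then $Z$ consists of two disjoint conics. The line common to their planes meets $Z$ in length $4$, a contradiction.

So $c=4$, $k=3$, and the components of $Z$ are elliptic curves. If $Z$ were disconnected, one component would be a plane cubic, since $e\le7$. Its plane meets the other component in a finite scheme of length at least $3$. The line through a length two subscheme would meet $Z$ in length at least $5$. Hence $Z$ is connected.

The sequence $0\to\mathcal O(-4)\to\mathcal G^*|_{\Pi_y}\to\mathcal I_Z\to0$ now shows that $H^0$ and $H^1$ of $\mathcal G^*|_{\Pi_y}$ vanish. Since $\mathcal G^*|_{\Pi_y}\cong\mathcal G|_{\Pi_y}(-4)$, Serre duality shows that $H^2$ and $H^3$ vanish too. This holds for every $y\in\ell$, so $\chi(\tilde\Sigma,\mathcal G^*)=0$.

We compute this number directly. Put $\eta=h-\xi$. As $m=4$, we have $\eta^4=0$, $\eta^3\xi=1$, and
$$\operatorname{td}(\tilde\Sigma)=\exp(\xi+2\eta)\,(1-\eta^2/6).$$
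By $(*_2)$, $c_1(\mathcal G)=4\eta+3\xi$ and $c_2(\mathcal G)=eh^2-4h\xi$. Therefore
$$\Delta:=c_2(\mathcal G)-\tfrac14c_1(\mathcal G)^2=(e-4)\eta^2+2(e-5)\eta\xi.$$
We have $\operatorname{ch}(\mathcal G^*)=\exp(-c_1(\mathcal G)/2)\,(2-\Delta+\Delta^2/12)$. Riemann–Roch gives
$$\chi(\tilde\Sigma,\mathcal G^*)=\int\Big(1-\frac\xi2\Big)\Big(1-\frac{\eta^2}6\Big)\Big(2-\Delta+\frac{\Delta^2}{12}\Big)=\frac{(e-3)(e-5)}3.$$
This is nonzero for $e=6,7$, a contradiction. ∎

*Proof of Theorem A.* Suppose $k\ge3$. If $\theta=0$, Propositions 6 and 7 give case (1). If $\theta\ne0$, Propositions 6 and 9 give $(k,c)=(3,2)$, and Proposition 8 gives case (2).

Conversely, assume case (1) or case (2), and let $F$ be a general fibre. Then $\dim\mathbb P(\mathcal E|_F)\ge h^0(\mathcal E|_F)$, so $\mathcal E|_F$ is non-big. A general fibre of $\varphi$ therefore contains a line lying in such an $F$. Formula (1) gives $k=f-c$ in the first case and $k=6-2-1=3$ in the second. ∎

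## 7. Proof of Theorem B

In this section, an *$L$-line* is a line in $X$ numerically equivalent to $L$. The $L$-lines through a general point $x$ are free. By (1), they form a family of dimension $c+k-1$. If $X$ is not a linear space, this dimension is at most $n-2$, so $c\le n-k-1$. Thus we may assume that $X$ is linear or that $r\ge2c$.

**Case 1: any two $L$-lines through a general point span a linear space contained in $X$.** This includes the case where $X$ is linear.

The union $F$ of the $L$-lines through $x$ is closed under joining points, so it is a linear space of dimension $c+k$. These spaces cover a dense subset of $X$, so $N_{F/X}$ is generically globally generated. It has degree zero by (1), and is therefore trivial. The universal family of deformations of $F$ is then étale over $X$ near $F$, and it is generically injective. This gives the fibration.

Suppose $k\ge2$. If $r\ge2$, then $\Lambda\subset F$, so $(*_2)$ holds. The coefficient of $h^2$ in (3) reads
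$$\frac{c+k+1}2+\theta-\frac c2=\frac{k+1}2.$$
Hence $\theta=0$, as is also the case when $r=1$. Proposition 7 applies.

**Case 2: through a general point there are two $L$-lines whose plane is not contained in $X$.** Lemma 4 gives $2c\ge r$, so $r=2c$.

*Step 1: a quadric of dimension at least two.* The union of the two free lines smooths to a free conic [K, II.7.6]. So a general point lies on a smooth conic $C\equiv2L$ whose plane is not in $X$. By Lemma 4, $\mathcal E|_C\cong\mathcal O_{\mathbb P^1}(1)^r$.

A quotient $\mathcal O_{\mathbb P^1}(1)$ defines a line $\ell\subset Y$ with $C\subset\Sigma_\ell$. Then $\Lambda_\ell\not\subset X$, and Lemma 3 gives a hypersurface $D\supset\Sigma_\ell$ of dimension at least $2$.

If $\dim D=2$, then $D=\Sigma_\ell$ is a quadric. If $\dim D\ge3$, then $c_1(\mathcal E)=ch$ on $D$ by (T1), and Lemma 4 again shows that $D$ is a quadric.

Choose a quadric $Q\subset X$ of maximal dimension among the irreducible quadrics containing $C$, and let $\Lambda$ now denote its span. Thus $\dim Q\ge2$ and $\Lambda\not\subset X$. Since $C$ is a plane section of $Q$, equality holds in Lemma 4. So $\mathcal E|_Q$ is Ulrich, and
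$$W=\sum_{x\in Q}\mathcal E_x^*\subset M_0$$
has dimension at most $2r$.

For general $x_1,x_2\in Q$, the line joining them is not in $X$, so $\mathcal E_{x_1}^*\cap\mathcal E_{x_2}^*=0$. Hence $W=\mathcal E_{x_1}^*\oplus\mathcal E_{x_2}^*$, and $x_1x_2W=0$ by (a). By density and bilinearity,
$$x(x'W)=0\qquad\text{for all }x,x'\in\hat\Lambda.\tag{10}$$

*Step 2: $Q$ is the only hypersurface of $\Lambda$ in $X$.* For an effective cycle $Z$ of positive dimension in $X$, put
$$\mu(Z)=\frac{c_1(\mathcal E)\,h^{\dim Z-1}\cdot Z}{\deg Z}.$$
This number is unchanged by taking a proper hypersurface section of positive dimension.

Suppose $D_1\subset X$ were another irreducible hypersurface of $\Lambda$. The cycle $D_1\cdot Q$ is a hypersurface section of both, so $\mu(D_1)=\mu(Q)=c$. Lemma 4 for $Q\cup D_1$ would give $c\ge r$, which is false.

*Step 3: every $L$-line $L'$ meeting $Q$ lies in $Q$.* Since $c<r$, the bundle $\mathcal E|_{L'}$ has a trivial quotient. So $L'\subset\Pi_y$ for some $y$, and $y\in W$ because $L'$ meets $Q$.

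Put $\Lambda'=\langle\Lambda,L'\rangle$. By (10) and (a), the pair $(\Lambda',y)$ satisfies the hypothesis of Lemma 2. Hence $L'$ lies on an irreducible hypersurface $D'$ of $\Lambda'$ contained in $X$.

If $\Lambda'=\Lambda$, then $D'=Q$ by Step 2, as required. Otherwise the hyperplane section $D'\cap\Lambda$ is supported on $Q$, so $\mu(D')=c$. By Lemma 4, $D'$ is then a quadric strictly containing $Q$, contrary to maximality.

*Step 4: conclusion.* The quadric $Q$ contains a positive-dimensional family of $L$-lines through one point, so it is not a smooth quadric surface. By (T2), all its lines are $L$-lines. Together with Step 3, this shows that $Q$ is an equivalence class for the relation of being joined by a chain of $L$-lines.

On a dense open subset of $X$, these classes are the fibres of a proper morphism (Campana; see [K, IV.4.16]). By generic smoothness, the general $Q$ is smooth with trivial normal bundle. By (1), its dimension is $c+k+1\ge3$.

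Finally, $Q$ contains every $\Pi_y$ that it meets, so the Ulrich bundle $\mathcal E|_Q$ is non-big. It is therefore in the table, by [LMS1, Thm. 1]. In this case $r=2c\le2n-4$. ∎

## 8. Examples and comparison

Products carry the Segre embedding. In each product example the Ulrich property follows from the Künneth formula.

**All types of Steiner scrolls occur.** The twist of $T_{\mathbb P^f}(-1)$ by $\mathcal O(-j)$ is acyclic for $1\le j\le f-1$ and for $j=f+1$. So, for $1\le c<f$ and $b\ge1$, the bundle
$$T_{\mathbb P^f}(-1)^{\oplus c}\boxtimes\mathcal O(f-1)\boxtimes\mathcal O(f+1)\quad\text{on}\quad\mathbb P^f\times\mathbb P^1\times\mathbb P^{b-1}$$
is Ulrich of type $(f,c)$. This extends an example in [LMS1]. For $c=0$, take $\mathcal O\boxtimes\mathcal O(f)$ on $\mathbb P^f\times\mathbb P^b$.

**Fibres can jump.** Restrict $\mathcal O\boxtimes\mathcal O(f+1)$ to a general hyperplane section of $\mathbb P^{f+1}\times\mathbb P^b$, with $b\ge f+2$. The result is Ulrich of type $(f,0)$, and some fibres have dimension $f+1$. So the map $p$ in Theorem A need not be a projective bundle.

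**All quadric cases occur.** If $\mathcal F$ on $Q_f$ is in the table, then $\mathcal F\boxtimes\mathcal O(f)$ is Ulrich on $Q_f\times\mathbb P^b$, with the same defect. The spinor bundles on $Q_4$ and $Q_5$ have defect $2$, so the bound in Theorem A is optimal for its list.

The rank three alternative in Theorem A also occurs. Let $\mathcal F=\mathcal S/\mathcal O$ be the quotient of a spinor bundle on $Q_6$ by a nowhere vanishing section, as in [O]. Then $\mathcal F(-j)$ is acyclic for $1\le j\le5$. The section induces a nonzero map
$$H^0(\mathcal S^*(1))\to H^0(\mathcal O(1)).$$
By triality, both sides are the irreducible spin representation of the stabilizer $\mathrm{Spin}_7$ of the section. So the map is an isomorphism, and by Serre duality $\mathcal F(-7)$ is acyclic. Hence $\mathcal F\boxtimes\mathcal O(5)$ is Ulrich on $Q_6\times\mathbb P^1$, of rank $3$ and defect $3$.

**The range of [LMS1, Thm. 2].** For $n\ge5$, the condition $k\ge n/2$ implies $k\ge3$, so Theorem A applies. Case (2) then forces $X=Q_6$. In case (1) we have $2f\ge n$, and $p$ is a projective bundle for the following reason.

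A fibre $G$ of dimension $g>f$ would contain a limit $F_0$ of general fibres. On $F_0$ we have $c(N_{G/X})=(1+h)^{f-g}$, whose term of degree $f$ is nonzero. This gives $n-g\ge f$, contradicting $2f\ge n$. So $p$ is equidimensional, and hence a linear projective bundle over a smooth base by Fujita's lemma [BS, Prop. 3.2.1]. The two restrictions to fibres identified in [LMS1, Thm. 2] are the cases $c=0$ and $c=1$.
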